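\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Real linear spaces on intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fulton asked how many solutions of a problem of enumerative geometry can be real. We answer this question for linear spaces of any dimension on an intersection of any number of quadrics. Whenever a general intersection contains a finite positive number $N$ of $r$-planes, we give explicit real quadrics for which all $N$ planes are real. For three or more quadrics we show that the possible numbers of real planes are exactly the even integers between $0$ and $N$. For instance, three real quadrics in $\PP^8$ can have any even number of real planes in common, up to $1024$. The construction applies more generally to linear spaces having prescribed contact with several quadrics and satisfying Schubert conditions.
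\end{abstract}

\maketitle

\section{Introduction}

A general complete intersection of suitable multidegree contains finitely many linear spaces of a given dimension \cite{DM98}. Counting them is known as a \emph{Fano problem}. When the equations are real, the number of real solutions depends on their coefficients, and it is a question of Fulton \cite{Ful96}, for this as for any enumerative problem, how large that number can be. A problem is \emph{fully real} if for some real data all its solutions are simple and real. This is known to happen for the $3264$ conics tangent to five conics \cite{RTV97}, for Schubert problems on Grassmannians \cite{Vak06,MTV09}, and for linear spaces tangent to quadrics \cite{ST05}.

In this paper we consider the Fano problems in which all equations are quadratic. A general intersection of $m\geq2$ quadrics in $\PP^{n-1}$ contains a finite positive number of $(k-1)$-planes when
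\begin{equation}\label{eq:dimension}
n=k+\frac{m(k+1)}{2}.
\end{equation}
We denote this number by $N(k,m)$; some values are in Table~\ref{tab:numbers}. Two quadrics can be diagonalized simultaneously, and their common planes are described explicitly in \cite{Rei72}. For $m\geq3$ there is no such description, as the monodromy group of the planes contains the alternating group \cite{HK22}. Signed counts give lower bounds for the number of real linear spaces on hypersurfaces of odd degree \cite{FK13,OT14,FK15}, but a real quadric may have no real points, so no such bound exists in our case. We determine all the numbers that occur.

\begin{theorem}[{Theorem~\ref{thm:fano}}]\label{thm:intro-fano}
Let $k\geq1$, $m\geq2$, and $n$ satisfy \eqref{eq:dimension}.
\begin{enumerate}
\item There is a smooth intersection of $m$ real quadrics in $\PP^{n-1}$ which contains exactly $N(k,m)$ complex $(k-1)$-planes, all of them real.
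\item Let $m\geq3$. Among the smooth real intersections with exactly $N(k,m)$ complex $(k-1)$-planes, the number of real ones takes precisely the values
\[
0,\ 2,\ 4,\ \ldots,\ N(k,m).
\]
\end{enumerate}
\end{theorem}

The first part is a special case of a more general statement. We identify $\CC^n$ with the space of polynomials $f(z)$ of degree less than $n$, and for $s,t\in\RR$ we consider the quadratic form
\begin{equation}\label{eq:quadric}
q_{s,t}(f)=\sum_{l=0}^{n-1}(-1)^l\,t^{2l}f^{(l)}(s)^2.
\end{equation}
Let $D_j(q)\subseteq\Gr(k,n)$ be the locus of subspaces on which the form $q$ has corank at least $j$. Thus $D_1(q)$ parametrizes the planes tangent to the quadric, and $D_k(q)$ the planes contained in it.

\begin{theorem}[{Theorem~\ref{thm:fully-real}}]\label{thm:intro-general}
Every enumerative problem on $\Gr(k,n)$ whose conditions are Schubert varieties and loci $D_j(q)$ is fully real. One can use the flags of orders of vanishing at distinct real points for the Schubert varieties, and the forms $q_{s,t}$ at further distinct real points $s$, with $t>0$ small, for the quadrics.
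\end{theorem}

With no quadrics this is the theorem of Mukhin--Tarasov--Varchenko \cite{MTV09}, which we use in the proof. Full reality for problems involving only the tangency conditions $D_1(q)$ is due to Sottile--Theobald \cite{ST05}.

To prove Theorem~\ref{thm:intro-general}, we follow Sottile's strategy of degenerating each condition to a Schubert cycle \cite{Sot97}. As $t\to0$, the locus $D_j(q_{s,t})$ tends to a Schubert variety counted with multiplicity $2^j$; degenerations of this kind were studied over $\CC$ by Brion \cite{Bri01}. Since the limit is not reduced, a real solution of the limit problem could deform to solutions which are not real. We show in Proposition~\ref{prop:sheets} that, thanks to the alternating signs in \eqref{eq:quadric}, all the $2^j$ sheets approaching the Schubert cell are real. For double points, the idea of forcing reality by a choice of signs goes back to \cite{RTV97}.

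For the second part of Theorem~\ref{thm:intro-fano}, we join the resulting quadrics to a system without real points and follow the planes along the way. What we need is that over a general point of the discriminant exactly two planes come together, and that they do so in the simplest possible way. This is the content of Section~\ref{sec:discriminant}. For some Fano problems of small degree, fibers with a single double point were found by Yahl through certified computation \cite{Yah23}.

\begin{remark}
Our argument uses that the class of the planes in a quadric is a multiple of a single Schubert class. This fails for hypersurfaces of higher degree, and we make no claim about Fano problems involving them.
\end{remark}

\section{Preliminaries}\label{sec:preliminaries}

We fix the notation and recall the results from Schubert calculus that we need. Throughout, $V$ is the space of complex polynomials in $z$ of degree less than $n$, with its usual real structure, and $\Gr(k,n)$ is the Grassmannian of its $k$-dimensional subspaces. We identify quadratic forms with symmetric bilinear forms. A holomorphic map is called \emph{real} if it commutes with complex conjugation.

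\subsection{Schubert varieties for osculating flags}

Let $s\in\RR$. The nonzero elements of a subspace $S\in\Gr(k,n)$ have exactly $k$ different orders of vanishing at $s$, say $e_1<\ldots<e_k$.

\begin{definition}
Let $\lambda=(\lambda_1\geq\ldots\geq\lambda_k\geq0)$ be a partition with $\lambda_1\leq n-k$. The \emph{Schubert cell} $\Omega_\lambda^\circ(s)$ consists of the subspaces with
\[
e_i=i-1+\lambda_{k+1-i},\qquad i=1,\ldots,k.
\]
It is smooth of codimension $|\lambda|$. We denote its closure by $\Omega_\lambda(s)$ and the class of the closure by $\sigma_\lambda$.
\end{definition}

\begin{theorem}[{\cite{MTV09}}]\label{thm:MTV}
Let $s_1,\ldots,s_l$ be distinct real numbers, and let $\lambda^1,\ldots,\lambda^l$ be partitions with $\sum|\lambda^\alpha|=k(n-k)$. Then the varieties $\Omega_{\lambda^\alpha}(s_\alpha)$ meet transversely in $\int\sigma_{\lambda^1}\cdots\sigma_{\lambda^l}$ points, all of which are real.
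\end{theorem}

\begin{remark}\label{rmk:cells}
These points lie in the cells $\Omega^\circ_{\lambda^\alpha}(s_\alpha)$. Indeed, the Wronskian of a subspace in $\Omega^\circ_\mu(s)$ vanishes at $s$ to order $|\mu|$, and its degree is at most $k(n-k)$.
\end{remark}

\subsection{Contact with a quadric}

Let $1\leq j\leq\min(k,n-k)$ and let $\delta_j=(j,j-1,\ldots,1)$. For $q\in\Sym^2V^\vee$ we set
\[
D_j(q)=\{S\in\Gr(k,n)\mid\dim\ker(q|_S)\geq j\}.
\]
If $q$ is nondegenerate, then $D_j(q)$ has codimension $\binom{j+1}{2}$ and its class is $2^j\sigma_{\delta_j}$ by the formula for symmetric degeneracy loci \cite{HT84}. For $j=k$, this is the identity $\prod_{i\leq i'}(u_i+u_{i'})=2^ks_{\delta_k}(u)$ in the Chern roots of the dual tautological bundle, where $s_{\delta_k}$ is the Schur polynomial.

Suppose that $q|_S$ has corank exactly $j$. Near $S$, choose a frame of the tautological bundle in which the Gram matrix of $q$ is $\left(\begin{smallmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{smallmatrix}\right)$, with $G_{11}$ invertible of size $k-j$. Then $D_j(q)$ is cut out by the $\binom{j+1}{2}$ entries of the symmetric matrix $G_{22}-G_{21}G_{11}^{-1}G_{12}$, the \emph{Schur complement}. We call these entries the local equations of $D_j(q)$.

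\begin{definition}\label{def:problem}
A \emph{contact problem} on $\Gr(k,n)$ consists of integers $j_1,\ldots,j_m$ between $1$ and $\min(k,n-k)$ and partitions $\lambda^1,\ldots,\lambda^p$ such that
\[
\sum_{\alpha=1}^m\binom{j_\alpha+1}{2}+\sum_{\beta=1}^p|\lambda^\beta|=k(n-k)
\]
and such that the \emph{degree}
\begin{equation}\label{eq:degree}
N=2^{j_1+\ldots+j_m}\int\sigma_{\delta_{j_1}}\cdots\sigma_{\delta_{j_m}}\,\sigma_{\lambda^1}\cdots\sigma_{\lambda^p}
\end{equation}
is positive. An \emph{instance} is a choice of $m$ quadratic forms $q_\alpha$ and $p$ complete flags. Its \emph{solutions} are the common points of the loci $D_{j_\alpha}(q_\alpha)$ and of the Schubert varieties of types $\lambda^\beta$ for these flags. A solution is \emph{simple} if the coranks are exactly $j_\alpha$, it lies in the open Schubert cells, and the $k(n-k)$ local equations have independent differentials there.
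\end{definition}

The nondegenerate quadratic forms make up a single orbit of $\GL(V)$. Hence, by Kleiman's transversality theorem \cite{Kle74}, a general instance has exactly $N$ solutions.

\begin{lemma}\label{lem:no-more}
If an instance of a contact problem of degree $N$ has $N$ simple solutions, then it has no other solutions. If moreover the instance and these solutions are real, then every nearby real instance has exactly $N$ solutions, all simple and real.
\end{lemma}

\begin{proof}
Let $P$ be the space of instances and let $\mathcal{J}\subseteq P\times\Gr(k,n)$ be the variety of pairs consisting of an instance and a solution. The projection $\mathcal{J}\to\Gr(k,n)$ is $\GL(V)$-equivariant. Its fiber is a product of vector spaces, varieties of symmetric matrices of bounded rank, and Schubert varieties in the flag manifold. Therefore, $\mathcal{J}$ is irreducible.

By the implicit function theorem, the simple solutions extend to $N$ disjoint holomorphic sections of $\mathcal{J}\to P$ over a neighborhood $P'$ of the given instance. Their union is closed in $\mathcal{J}|_{P'}$, and it contains the fibers over the general points of $P'$. These fibers are dense in $\mathcal{J}|_{P'}$ because $\mathcal{J}$ is irreducible and $N>0$. So the sections exhaust $\mathcal{J}|_{P'}$. In the real case, each section is real by the uniqueness in the implicit function theorem.
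\end{proof}

\begin{example}\label{ex:fano}
The Fano problem for $m$ quadrics is the case $j_1=\ldots=j_m=k$ and $p=0$. The condition on the codimensions becomes \eqref{eq:dimension}, and the degree is
\[
N(k,m)=2^{km}\int_{\Gr(k,n)}\sigma_{\delta_k}^m,
\]
which is positive for $m\geq2$ by \cite{DM98}. The first values are listed in Table~\ref{tab:numbers}.
\end{example}

\begin{table}[hbtp]
\centering
\caption{Some Fano problems for intersections of quadrics.}
\label{tab:numbers}
\begin{tabular}{|c|c|c|c|c|}
\hline
linear spaces & $m$ & ambient space & $\int\sigma_{\delta_k}^m$ & $N(k,m)$\\
\hline
lines & $2$ & $\PP^4$ & $1$ & $16$\\
lines & $4$ & $\PP^7$ & $2$ & $512$\\
planes & $2$ & $\PP^6$ & $1$ & $64$\\
planes & $3$ & $\PP^8$ & $2$ & $1024$\\
planes & $4$ & $\PP^{10}$ & $8$ & $32768$\\
planes & $5$ & $\PP^{12}$ & $32$ & $1048576$\\
\hline
\end{tabular}
\end{table}

\section{One-parameter degenerations of quadrics and real solutions}\label{sec:degenerations}

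We now study the loci $D_j(q_{s,t})$ for small $t$, where $q_{s,t}$ is the form \eqref{eq:quadric}. We first describe one such locus near a Schubert cell, and then we intersect several of them.

\subsection{The sheets of a contact locus}

\begin{proposition}\label{prop:sheets}
Let $s\in\RR$ and let $S_0$ be a real point of $\Omega_{\delta_j}^\circ(s)$. For each $\varepsilon\in\{\pm1\}^j$ there is a real holomorphic map $h_\varepsilon(S,t)$, defined on a neighborhood of $(S_0,0)$ in $\Gr(k,n)\times\CC$ and with values in $\CC^{\binom{j+1}{2}}$, with the following properties.
\begin{enumerate}
\item The components of $h_\varepsilon(\cdot,0)$ are part of a system of local coordinates, and they cut out $\Omega_{\delta_j}^\circ(s)$.
\item If $t\neq0$ and $h_\varepsilon(S,t)=0$, then $q_{s,t}|_S$ has corank exactly $j$. Moreover, the components of $h_\varepsilon(\cdot,t)$ generate the same ideal at $S$ as the local equations of $D_j(q_{s,t})$.
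\item If $t\neq0$ and $\varepsilon\neq\varepsilon'$, then $h_\varepsilon(\cdot,t)$ and $h_{\varepsilon'}(\cdot,t)$ have no common zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the coordinates $x_l(f)=f^{(l)}(s)$, $l=0,\ldots,n-1$, on $V$, and we let $w_0,\ldots,w_{n-1}$ be the dual basis. Set $c=k-j$. The orders of vanishing on the cell $\Omega_{\delta_j}^\circ(s)$ are
\[
e_i=i-1\quad(1\leq i\leq c),\qquad e_{c+i}=c+2i-1\quad(1\leq i\leq j).
\]
Each $S$ near $S_0$ has a unique basis of the form
\[
v_i=w_{e_i}+\sum_{l\notin\{e_1,\ldots,e_k\}}a_{il}\,w_l,\qquad i=1,\ldots,k,
\]
and the $a_{il}$ are real local coordinates on $\Gr(k,n)$. The cell is cut out by the $a_{il}$ with $l<e_i$. These form a lower triangular $j\times j$ matrix
\[
X=(X_{ii'}),\qquad X_{ii'}=a_{c+i,\,c+2i'-2}\quad(1\leq i'\leq i\leq j).
\]
We denote by $y$ the collection of the remaining coordinates, that is, the $a_{il}$ with $l>e_i$.

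Let $G(X,y)$ be the Gram matrix of $q_{s,1}=\sum(-1)^lx_l^2$ on $v_1,\ldots,v_k$, regarded as a polynomial in $(X,y)$. For $y=0$ it is block diagonal:
\[
G(X,0)=\operatorname{diag}\big(1,-1,\ldots,(-1)^{c-1}\big)\oplus(-1)^c\big(XX^T-I\big).
\]
Let $E=\operatorname{diag}(\varepsilon_1,\ldots,\varepsilon_j)$. Near $(E,0)$ the first block of $G$ is invertible, so its Schur complement $\Sigma(X,y)$ is holomorphic there. We have $\Sigma(E,0)=0$, and the derivative of $\Sigma$ with respect to $X$ at this point is
\[
\dot X\longmapsto(-1)^c\big(\dot XE+E\dot X^T\big).
\]
This is an isomorphism from lower triangular matrices to symmetric matrices. Hence there is a real holomorphic map $b_\varepsilon$ with $b_\varepsilon(0)=E$ such that, near $(E,0)$, the entries of $\Sigma(X,y)$ and those of $X-b_\varepsilon(y)$ generate the same ideal.

Next, we reintroduce the parameter. The form $q_{s,t}$ is obtained from $q_{s,1}$ by replacing $x_l$ with $t^lx_l$. So, for $t\neq0$, its Gram matrix on the basis $t^{-e_1}v_1,\ldots,t^{-e_k}v_k$ is $G(X_t,y_t)$, where the subscript $t$ means that each $a_{il}$ is multiplied by $t^{l-e_i}$. All the exponents occurring in $y_t$ are positive. Thus $y_t$ is holomorphic in $(S,t)$ and vanishes at $t=0$, so that $b_\varepsilon(y_t)$ is defined near $(S_0,0)$. On the other hand, $(X_t)_{ii'}=t^{-2(i-i')-1}X_{ii'}$. We define
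\[
h_\varepsilon(S,t)_{ii'}=X_{ii'}-t^{2(i-i')+1}\,b_\varepsilon(y_t)_{ii'},\qquad 1\leq i'\leq i\leq j.
\]
Then $h_\varepsilon(S,0)=X$, which proves (1). For $t\neq0$, the components of $h_\varepsilon$ are nonzero multiples of the entries of $X_t-b_\varepsilon(y_t)$. Therefore, at a zero of $h_\varepsilon$ the point $(X_t,y_t)$ is close to $(E,0)$, and (2) follows from the defining property of $b_\varepsilon$. Finally, $X_t$ cannot be close to two different sign matrices, which gives (3) after shrinking the neighborhood.
\end{proof}

\begin{remark}
For $k=j=1$ the Schubert variety is the hyperplane $f(s)=0$, and the two sheets are $f(s)=\pm tf'(s)+O(t^3)$. In general, the alternating signs in \eqref{eq:quadric} are responsible for the equation $XX^T=I$, whose $2^j$ lower triangular solutions are all real.
\end{remark}

\subsection{Contact problems are fully real}

\begin{theorem}\label{thm:fully-real}
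Consider a contact problem $(j_1,\ldots,j_m;\lambda^1,\ldots,\lambda^p)$ of degree $N$, and let $s_1,\ldots,s_{m+p}$ be distinct real numbers. Then, for all sufficiently small $t>0$, the intersection
\begin{equation}\label{eq:intersection}
\bigcap_{\alpha=1}^mD_{j_\alpha}(q_{s_\alpha,t})\ \cap\ \bigcap_{\beta=1}^p\Omega_{\lambda^\beta}(s_{m+\beta})
\end{equation}
consists of $N$ simple solutions, all of which are real.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:MTV} and Remark~\ref{rmk:cells}, the cells $\Omega^\circ_{\delta_{j_\alpha}}(s_\alpha)$ and $\Omega^\circ_{\lambda^\beta}(s_{m+\beta})$ meet transversely in $N/2^{j_1+\ldots+j_m}$ real points. Let $S_0$ be one of them, and choose sign vectors $\varepsilon^\alpha\in\{\pm1\}^{j_\alpha}$ for $\alpha=1,\ldots,m$. Let $h^\alpha$ be the map that Proposition~\ref{prop:sheets} attaches to $s_\alpha$, $S_0$, and $\varepsilon^\alpha$. Together with real local equations of the cells $\Omega^\circ_{\lambda^\beta}(s_{m+\beta})$, the conditions
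\[
h^1(S,t)=\ldots=h^m(S,t)=0
\]
form a real holomorphic system of $k(n-k)$ equations. By Proposition~\ref{prop:sheets}~(1), at $(S_0,0)$ it is satisfied and its Jacobian with respect to $S$ is invertible. So it has a solution $S(t)$ with $S(0)=S_0$, which is real for real $t$ and at which the Jacobian is still invertible. By Proposition~\ref{prop:sheets}~(2), for small $t>0$ the point $S(t)$ is a simple solution in \eqref{eq:intersection}.

Different points $S_0$ give different solutions for small $t$. For the same $S_0$, different sign vectors give different solutions by Proposition~\ref{prop:sheets}~(3). In total we obtain $N$ simple real solutions, and there are no others by Lemma~\ref{lem:no-more}.
\end{proof}

We illustrate the construction in the first case of planes on three quadrics, where the limit problem can be solved by hand.

\begin{example}
Let $k=m=3$ and $n=9$. Up to a real M\"obius transformation, the three points $s_\alpha$ are $0,1,\infty$, where a polynomial of degree $d$ vanishes at $\infty$ to order $8-d$. The limit problem asks for the nets of polynomials with orders of vanishing $1,3,5$ at each of the three points. Consider
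\[
S=z(z-1)\cdot\big\langle z^4(z-a),\ (z-1)^4(z-b),\ z-c\big\rangle.
\]
At each of the three points, one generator vanishes to order $5$. We need a combination of the other two to vanish to order $3$. At $\infty$, $0$, and $1$, respectively, this reads
\[
a=b+4,\qquad\frac1c=4+\frac1b,\qquad\frac1{1-c}=4+\frac1{1-a}.
\]
Eliminating $a$ and $c$ we find $b^2+3b+1=0$, so the two nets are defined over $\mathbb{Q}(\sqrt5)$. For small $t>0$ each of them splits into $2^9$ real planes, and these are the $1024$ planes on the intersection of the three quadrics in $\PP^8$.
\end{example}

\section{The discriminant of the Fano problem}\label{sec:discriminant}

In this section we assume that $m\geq3$ and that \eqref{eq:dimension} holds. Let $W=(\Sym^2V^\vee)^m$ and consider the incidence variety
\[
\mathcal{I}=\{(\bq,S)\in W\times\Gr(k,n)\mid q_1|_S=\ldots=q_m|_S=0\}.
\]
It is a vector bundle over $\Gr(k,n)$, hence smooth and irreducible, and $\dim\mathcal{I}=\dim W$ by \eqref{eq:dimension}. Our goal is to describe the branching of the proper morphism $\pi\colon\mathcal{I}\to W$ in codimension one.

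\subsection{The ramification locus}

Let $(\bq,S)\in\mathcal{I}$. Choose a complement $V=S\oplus U$, and write any $m$-tuple of quadratic forms in blocks as
\[
\begin{pmatrix}A_\alpha&B_\alpha\\B_\alpha^T&C_\alpha\end{pmatrix},\qquad\alpha=1,\ldots,m.
\]
The graph of $\varphi\in\Hom(S,U)$ is isotropic for these forms if and only if
\begin{equation}\label{eq:graph}
A_\alpha+B_\alpha\varphi+\varphi^TB_\alpha^T+\varphi^TC_\alpha\varphi=0,\qquad\alpha=1,\ldots,m.
\end{equation}
The fiber of $\mathcal{I}$ over $S$ is given by $A_1=\ldots=A_m=0$, with the blocks $B_\alpha$ and $C_\alpha$ arbitrary. The solution $S$ of $\bq$ is simple exactly when the linear map
\[
\Phi\colon\Hom(S,U)\to(\Sym^2S^\vee)^m,\qquad\varphi\mapsto\big(B_\alpha\varphi+\varphi^TB_\alpha^T\big)_\alpha,
\]
is an isomorphism. Identifying $U$ with $V/S$, we may view $\Phi$ as a map of vector bundles of the same rank on $\mathcal{I}$.

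\begin{definition}
The \emph{ramification locus} $\mathcal{R}\subseteq\mathcal{I}$ is the zero set of $\det\Phi$, and the \emph{discriminant} is $\Delta=\pi(\mathcal{R})$. We write a linear functional on $W$ as a tuple $\xi=(\xi_1,\ldots,\xi_m)$ of symmetric maps $V^\vee\to V$, acting by $\bq\mapsto\sum\tr(\xi_\alpha q_\alpha)$. The \emph{support} of $\xi$ is the sum of the images of the $\xi_\alpha$.
\end{definition}

The functionals on $(\Sym^2S^\vee)^m$ are identified with the functionals on $W$ whose support is contained in $S$.

\begin{proposition}\label{prop:ramification}
The locus $\mathcal{R}$ is an irreducible hypersurface of $\mathcal{I}$. It has a dense open subset $\mathcal{R}^\circ$ at each point of which the following hold.
\begin{enumerate}
\item The annihilator of the image of $\Phi$ is spanned by one functional $\xi$, whose support is $S$.
\item The kernel of $\Phi$ is spanned by an injective map $\varphi_0$.
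\item The number $\kappa=\sum_\alpha\tr(\xi_\alpha\varphi_0^TC_\alpha\varphi_0)$ is not zero.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq\rho\leq k$, let $\mathcal{C}_\rho$ be the variety of triples $(\bq,S,[\xi])$ such that $(\bq,S)\in\mathcal{I}$, the support $T$ of $\xi$ is a $\rho$-dimensional subspace of $S$, and $\xi$ annihilates the image of $\Phi$. The last condition means that $\sum\xi_\alpha B_\alpha=0$. As the $B_\alpha$ vary, this sum runs over all the matrices with $n-k$ columns lying in $T$. So, for fixed $(S,\xi)$, we are imposing $\rho(n-k)$ independent linear conditions on $\bq$. It follows that $\mathcal{C}_\rho$ is nonempty and irreducible, and by \eqref{eq:dimension}
\begin{align*}
\dim\mathcal{C}_\rho&=\dim W+\rho(k-\rho)+m\binom{\rho+1}{2}-1-\rho(n-k)\\
&=\dim W-1-\frac{m-2}{2}\,\rho(k-\rho).
\end{align*}
Since $m\geq3$, this equals $\dim W-1$ for $\rho=k$ and is smaller otherwise. The images of the $\mathcal{C}_\rho$ cover $\mathcal{R}$, and every component of $\mathcal{R}$ has dimension at least $\dim W-1$. Hence $\mathcal{R}$ is an irreducible hypersurface, it is dominated by $\mathcal{C}_k$ only, and $\mathcal{C}_k\to\mathcal{R}$ is generically finite. The classes $[\xi]$ lying over a point of $\mathcal{R}$ form a projective space, which must therefore be a single point in general. This proves (1).

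Similarly, let $\mathcal{K}_\rho$ be the variety of triples $(\bq,S,[\varphi])$ such that $\varphi\in\ker\Phi$ has rank $\rho$. The maps $S\to U$ of rank $\rho$ form a variety of dimension $\rho(n-\rho)$. For such a map, the image of $B\mapsto B\varphi+\varphi^TB^T$ is the space of quadratic forms on $S$ which restrict to zero on $\ker\varphi$. Therefore,
\begin{align*}
\dim\mathcal{K}_\rho&=\dim W+\rho(n-\rho)-1-m\left(\binom{k+1}{2}-\binom{k-\rho+1}{2}\right)\\
&=\dim W-1-\frac{m-2}{2}\,\rho(k-\rho).
\end{align*}
So only $\mathcal{K}_k$ can dominate $\mathcal{R}$. As $\ker\Phi$ has dimension one in general by (1), we obtain (2).

Lastly, take a point of $\mathcal{R}$ where (1) and (2) hold. Changing the blocks $C_\alpha$ does not affect $\Phi$, $\xi$, or $\varphi_0$. Since $\varphi_0$ is injective and $\xi\neq0$, some symmetric matrix $\varphi_0\xi_\alpha\varphi_0^T$ is not zero, so $\kappa$ is a nonzero linear function of $(C_1,\ldots,C_m)$. Thus (3) holds on a nonempty open subset of $\mathcal{R}$, which is dense by irreducibility.
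\end{proof}

\subsection{Crossing the discriminant}

For a real point $\bq\in W\setminus\Delta$, we denote by $\nu(\bq)$ the number of real points of $\pi^{-1}(\bq)$. This function is locally constant, because $\pi$ is a finite covering over $W\setminus\Delta$.

\begin{proposition}\label{prop:wall}
There is a closed subvariety $Z\subseteq\Delta$, of codimension at least two in $W$, such that near each real point of $\Delta\setminus Z$ the function $\nu$ takes exactly two values, which differ by $2$.
\end{proposition}

\begin{proof}
We first describe $\pi$ near a point $(\bq^0,S)\in\mathcal{R}^\circ$. Write $\varphi=u\varphi_0+\psi$, where $u\in\CC$ and $\psi$ lies in a fixed complement of $\ker\Phi$. Choosing a projection onto the image of $\Phi$, we split \eqref{eq:graph} into its projection and its pairing with $\xi$. By the implicit function theorem, the first part determines $\psi=\psi(u,\bq)$ near $(0,\bq^0)$, and $\psi(u,\bq^0)=O(u^2)$. The second part then becomes a single equation $g(u,\bq)=0$. Since $\xi$ annihilates the image of $\Phi$, we have
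\[
g(u,\bq^0)=\kappa u^2+O(u^3),\qquad\frac{\partial g}{\partial\bq}(0,\bq^0)=\xi.
\]
As $\kappa\neq0$, by Weierstrass preparation this equation is equivalent to
\begin{equation}\label{eq:fold}
\big(u-u_0(\bq)\big)^2=\theta(\bq),
\end{equation}
where $u_0$ and $\theta$ vanish at $\bq^0$ and the differential of $\theta$ there is a nonzero multiple of $\xi$. In particular, $\Delta$ contains the smooth hypersurface germ $\{\theta=0\}$, whose conormal line at $\bq^0$ is spanned by $\xi$. So $\Delta$ is an irreducible hypersurface.

Let $Z$ be the union of the singular locus of $\Delta$ and $\pi(\mathcal{R}\setminus\mathcal{R}^\circ)$. It has codimension at least two in $W$. Let $\bq^0\in\Delta\setminus Z$. If $S$ is a solution of $\bq^0$ which is not simple, then $(\bq^0,S)\in\mathcal{R}^\circ$, and $\Delta$ coincides with $\{\theta=0\}$ near $\bq^0$. By Proposition~\ref{prop:ramification}~(1), $S$ is the support of the conormal line of $\Delta$ at $\bq^0$. Hence there is exactly one such $S$, and the fiber $\pi^{-1}(\bq^0)$ is finite.

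Now suppose that $\bq^0$ is real. Then $S$ is real by uniqueness, so all the above choices can be made over $\RR$, and $u_0$ and $\theta$ are real. Since $\pi$ is proper, each solution of a nearby real $\bq$ is close to a solution of $\bq^0$. Each simple real solution of $\bq^0$ contributes one real solution, and the nonreal ones contribute none. By \eqref{eq:fold}, the point $S$ contributes two real solutions if $\theta(\bq)>0$ and none if $\theta(\bq)<0$.
\end{proof}

\section{The possible numbers of real planes}\label{sec:main}

\subsection{Proof of the main result}

\begin{theorem}\label{thm:fano}
Let $k\geq1$, $m\geq2$, and $n$ satisfy \eqref{eq:dimension}, and set $N=N(k,m)$. Consider the smooth complete intersections of $m$ real quadrics in $\PP^{n-1}$ containing exactly $N$ complex $(k-1)$-planes.
\begin{enumerate}
\item On some of them, all the $N$ planes are real.
\item If $m\geq3$, then an integer is the number of real planes on one of them if and only if it is even and lies between $0$ and $N$.
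\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:fully-real} to the contact problem of Example~\ref{ex:fano}. Together with Lemma~\ref{lem:no-more}, it gives a nonempty open set of real $m$-tuples of quadrics having exactly $N$ common planes, all simple and real. The real tuples defining a smooth complete intersection are dense, and this proves (1).

For (2), the condition is necessary because $N$ is even and the nonreal planes come in conjugate pairs. Conversely, choose a real point $\bq'\in W\setminus\Delta$ whose first form is positive definite, so that $\nu(\bq')=0$. Let $Z$ be as in Proposition~\ref{prop:wall}. The lines joining $\bq'$ to the points of $Z$ lie in a proper subvariety of $W$. So the open set found above contains a point $\bq''$ such that the segment from $\bq'$ to $\bq''$ avoids $Z$. This segment meets $\Delta$ in finitely many points, at each of which $\nu$ changes by $0$ or $\pm2$. Since $\nu(\bq'')=N$, every even integer between $0$ and $N$ is a value of $\nu$ on the segment. Finally, $\nu$ is locally constant outside $\Delta$, so each of these values is also attained by a smooth complete intersection.
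\end{proof}

\subsection{Comparison with the case of two quadrics}

The hypothesis $m\geq3$ in Theorem~\ref{thm:fano}~(2) cannot be dropped. A smooth intersection of two quadrics in $\PP^{2k}$ is given by diagonal equations in suitable complex coordinates, and the group of sign changes of the coordinates, modulo $\pm1$, acts simply transitively on its $4^k$ planes of dimension $k-1$ \cite{Rei72}. If one plane is real, then the real planes form an orbit of the subgroup of real elements. So their number is zero or a power of $2$. For $k=2$ one finds the classical values $0,4,8,16$ for the number of real lines on a del Pezzo surface of degree four.

The difference is visible in the proof of Proposition~\ref{prop:ramification}. For $m=2$ the term $\frac{m-2}{2}\rho(k-\rho)$ vanishes for every $\rho$, so functionals with small support are no longer excluded by the dimension count. The conormal direction of the discriminant then need not determine a plane, and many pairs of planes can collide at once.

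\begin{thebibliography}{MTV09}

\bibitem[Bri01]{Bri01}
M. Brion, \emph{On orbit closures of spherical subgroups in flag varieties}, Comment. Math. Helv. \textbf{76} (2001).

\bibitem[DM98]{DM98}
O. Debarre and L. Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998).

\bibitem[FK13]{FK13}
S. Finashin and V. Kharlamov, \emph{Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. IMRN (2013).

\bibitem[FK15]{FK15}
S. Finashin and V. Kharlamov, \emph{Abundance of 3-planes on real projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015).

\bibitem[Ful96]{Ful96}
W. Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conference Series in Mathematics 54, American Mathematical Society, 1984; reprinted with updates, 1996.

\bibitem[HK22]{HK22}
S. Hashimoto and B. Kadets, \emph{38406501359372282063949 and all that: monodromy of Fano problems}, Int. Math. Res. Not. IMRN (2022).

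\bibitem[HT84]{HT84}
J. Harris and L. W. Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984).

\bibitem[Kle74]{Kle74}
S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

\bibitem[MTV09]{MTV09}
E. Mukhin, V. Tarasov, and A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[OT14]{OT14}
C. Okonek and A. Teleman, \emph{Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. \textbf{688} (2014).

\bibitem[Rei72]{Rei72}
M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, University of Cambridge, 1972.

\bibitem[RTV97]{RTV97}
F. Ronga, A. Tognoli, and T. Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997).

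\bibitem[Sot97]{Sot97}
F. Sottile, \emph{Real enumerative geometry and effective algebraic equivalence}, J. Pure Appl. Algebra \textbf{117/118} (1997).

\bibitem[ST05]{ST05}
F. Sottile and T. Theobald, \emph{Real $k$-flats tangent to quadrics in $\RR^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[Vak06]{Vak06}
R. Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006).

\bibitem[Yah23]{Yah23}
T. Yahl, \emph{Computing Galois groups of Fano problems}, J. Symbolic Comput. \textbf{119} (2023).

\end{thebibliography}

\end{document}
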